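\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=60pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An integral test for walks with time-dependent drift]{An integral test for recurrence and transience of random walks with drift $\rho_t x^{\alpha}/t^{(1+\alpha)/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ngoc and Nguyen [arXiv:2609.11046] showed that a random walk on $\R_+$ with conditional drift $\rho x^\alpha t^{-\beta}$, where $-1<\alpha<1$, is recurrent for every $\rho>0$ when $2\beta\ge1+\alpha$ and transient when $2\beta<1+\alpha$. We locate the transition exactly. For a drift $\rho_tx^\alpha t^{-(1+\alpha)/2}$ with any nondecreasing $(\rho_t)$, recurrence and transience are decided by an explicit test of Kolmogorov--Erd\H{o}s type. The critical growth of $\rho_t$ is an explicit multiple of $(\log\log t)^{(1-\alpha)/2}$. The walk need not be Markov. For recurrence we need no upper bound on second moments. For transience we need the increments to be dominated by a square-integrable variable. If their squares are only uniformly integrable, the transience test fails, and we find the optimal condition that replaces it.
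\end{abstract}

\maketitle

\section{Introduction}
\subsection{Model description and main results}
Let $(X_t)_{t\in\mathbb Z_+}$ be a process with values in $\R_+=[0,\infty)$, adapted to a filtration $(\F_t)$. Write
\[
\Delta_{t+1}:=X_{t+1}-X_t,\qquad \mu_t:=\E(\Delta_{t+1}\mid\F_t).
\]
Given $a>0$, we call the process \emph{recurrent} if almost surely $X_t<a$ for infinitely many $t$, and \emph{transient} if almost surely $X_t\to\infty$.

Walks with $\mu_t$ of order $\rho X_t^\alpha t^{-\beta}$ were introduced by Menshikov and Volkov \cite{MV}. For Markov processes with bounded increments, they found that the line $2\beta=1+\alpha$ separates recurrence from transience, and they asked what happens on it. Gradinaru and Offret \cite{GO} proved that the corresponding diffusion is recurrent on this line for $-1<\alpha<1$. Ngoc and Nguyen \cite{NN} answered the question for walks. For adapted processes with uniformly integrable squared increments, they proved recurrence when $2\beta\ge1+\alpha$ and transience when $2\beta<1+\alpha$, whatever the value of $\rho>0$. Limit laws for these walks are given in \cite{NN2}.

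These results do not cover a drift which exceeds the critical one by a factor $t^{o(1)}$ tending to infinity, and the transition takes place in that range. For $\alpha=0$ the problem is close to that of upper and lower functions for sums of random variables. The latter is solved by the Kolmogorov--Erd\H{o}s test \cite{Erdos}, which depends on the convergence of $\sum_t t^{-1}\phi_te^{-\phi_t^2/2}$. See Feller \cite{Feller} and Bai \cite{Bai} for summands with only a finite variance, where truncated variances are needed, and Jain, Jogdeo and Stout \cite{JJS} for martingales. Iterated logarithm thresholds for recurrence also occur in a different diffusion model of Pinsky \cite{Pinsky}. Our aim is to find the exact test for every $\alpha\in(-1,1)$.

We shall use the following conditions. Split the set $\{t\ge1:X_t\le a\}$ into maximal intervals of integers, and let $S_j$ be the first point and $R_j$ the cardinality of the $j$-th interval. All constants are deterministic, and the inequalities hold almost surely for every $t$ or $j$.
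\begin{itemize}
\item[(H0)] For some $B_0>0$, $\E(\Delta_{t+1}^2\wedge1\mid\F_t)\ge B_0$ on $\{X_t\ge a\}$.
\item[(H1)] For each $\eps>0$ there is $L$ with $\E(\Delta_{t+1}^2\1_{\{|\Delta_{t+1}|>L\}}\mid\F_t)\le\eps$.
\item[(H2)] For some $B>0$, $\E(\Delta_{t+1}^2\mid\F_t)\ge B$ on $\{X_t\ge a\}$.
\item[(H3)] For some $C<\infty$, $\E(R_j\mid\F_{S_j})\le C$ on $\{S_j<\infty\}$.
\item[(H4)] For some random variable $\xi\ge0$ with $\E\xi^2<\infty$, $\P(|\Delta_{t+1}|>y\mid\F_t)\le\P(\xi>y)$ for all $y\ge0$.
\end{itemize}
Conditions (H1)--(H3) are those of \cite{NN}. Note that (H4) implies (H1), and that (H1) and (H2) together imply (H0).

Throughout, $\alpha\in(-1,1)$, the sequence $(\rho_t)_{t\ge16}$ is positive and nondecreasing, and $(\sigma_t)_{t\ge16}$ is a positive monotone sequence with a limit in $(0,\infty)$. Both sequences are deterministic. Put
\[
b_t(x):=\rho_t\frac{x^\alpha}{t^{(1+\alpha)/2}},\qquad r_t:=\frac{\sqrt t}{\log t},\qquad v_t:=\E(\Delta_{t+1}^2\wedge r_t^2\mid\F_t),
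\]
\[
\kappa:=\frac{1-\alpha}{1+\alpha},\qquad m_t:=(2\rho_t)^{1/(1-\alpha)},\qquad \phi_t:=\frac{m_t}{\sigma_t}.
\]
The test is expressed by the series
\[
\Sigma:=\sum_{t\ge16}\frac{\lambda(\phi_t)}{t},\qquad\text{where}\quad\lambda(\phi):=\big(\phi\, e^{-\phi^2/2}\big)^{\kappa}.
\]
In the statements below, $t_0\ge16$ and $C_0\ge0$ are arbitrary deterministic constants.

\begin{theorem}\label{thm:rec}
Suppose that \textup{(H0)} holds and that, for every $t\ge t_0$, a.s.\ on $\{X_t\ge a\}$,
\begin{align}
\mu_t&\le b_t(X_t),\label{eq:mu-up}\\
v_t&\ge\sigma_t^2-C_0/\log\log t.\label{eq:v-low}
\end{align}
If $\Sigma=\infty$, then $(X_t)$ is recurrent.
\end{theorem}

Taking $\rho_t=\rho$ and $\sigma_t^2=B_0$, we recover \cite[Theorem~1.1]{NN} with (H0) in place of (H1) and (H2). In particular, the increments may have infinite variance. The next theorem is the converse.

\begin{theorem}\label{thm:tr}
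Suppose that \textup{(H2)}, \textup{(H3)} and \textup{(H4)} hold and that, for every $t\ge t_0$,
\begin{align}
\mu_t&\ge b_t(X_t)\1_{\{X_t\le m_t\sqrt t\}}&&\text{a.s. on }\{X_t\ge a\},\label{eq:mu-low}\\
v_t&\le\sigma_t^2+C_0/\log\log t&&\text{a.s. on }\{a\le X_t\le m_t\sqrt t\}.\label{eq:v-up}
\end{align}
If $\Sigma<\infty$, then $(X_t)$ is transient.
\end{theorem}

\begin{corollary}\label{cor}
Assume \textup{(H2)--(H4)}. Suppose that $\mu_t=b_t(X_t)$ and $|v_t-\sigma_t^2|\le C_0/\log\log t$ a.s.\ on $\{X_t\ge a\}$ for $t\ge t_0$. Then $(X_t)$ is recurrent if $\Sigma=\infty$ and transient if $\Sigma<\infty$.
\end{corollary}

Suppose, for instance, that $\E(\Delta_{t+1}^2\mid\F_t)=\sigma^2$ on $\{X_t\ge a\}$ and that $\xi$ satisfies Feller's condition $\E(\xi^2\1_{\{\xi>y\}})=O(1/\log\log y)$. Then we may take $\sigma_t=\sigma$ in Corollary~\ref{cor}. For $\rho_t=\rho(\log\log t)^{(1-\alpha)/2}$, the walk is recurrent if and only if
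\[
\rho\le\rho_*(\sigma^2):=\frac12\left(\frac{2\sigma^2(1+\alpha)}{1-\alpha}\right)^{(1-\alpha)/2}.
\]
More precisely, if $\kappa\phi_t^2=2\log\log t+\nu\log\log\log t$ for large $t$, it is recurrent if and only if $\nu\le(3+\alpha)/(1+\alpha)$.

Allowing $\sigma_t$ to vary removes every moment condition beyond the second. As an example, let $\rho_t=t^{o(1)}$ and let $\xi_t\ge-a$ be i.i.d., centred, with finite positive variance. Let $X_{t+1}=X_t+(b_t(X_t)\wedge1)+\xi_{t+1}$ if $X_t\ge a$, and $X_{t+1}=2a$ otherwise. With $\sigma_t^2:=\E(\xi_1^2\wedge r_t^2)$ we have $v_t=\sigma_t^2+\mu_t^2+O(1/r_t)$ on $\{X_t\ge a\}$. Hence both theorems apply, and $\Sigma$ decides the behaviour of this walk.

Our last result describes what can be deduced from the hypotheses of \cite{NN} alone.

\begin{theorem}\label{thm:ui}
\begin{itemize}
\item[(i)] Assume \textup{(H1)}, \textup{(H2)} and \eqref{eq:mu-up}. If $\limsup_t\rho_t/(\log\log t)^{(1-\alpha)/2}<\rho_*(B)$, then $(X_t)$ is recurrent. The constant $\rho_*(B)$ cannot be increased.
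\item[(ii)] Assume \textup{(H1)--(H3)} and \eqref{eq:mu-low}. If $\sum_t1/(tm_t^2)<\infty$, then $(X_t)$ is transient.
\item[(iii)] If $\rho_t=t^{o(1)}$ and $\sum_t1/(tm_t^2)=\infty$, there is a recurrent time-inhomogeneous Markov chain on $\mathbb Z_+$ which satisfies \textup{(H1)--(H3)} with $a=1/2$, has $\E(\Delta_{t+1}^2\mid\F_t)=1$, and has $\mu_t=b_t(X_t)$ on $\{X_t\ge a\}$ for all large $t$.
\end{itemize}
\end{theorem}

Part (ii) contains \cite[Theorem~1.2]{NN}, which is the case where $\rho_t$ is a positive power of $t$. Part (iii) with $\rho_t=(\log t)^{(1-\alpha)/2}$ shows that (H4) cannot be weakened to (H1) in Theorem~\ref{thm:tr}. We do not treat non-monotone $(\rho_t)$ or the endpoints $\alpha=\pm1$.

\subsection{Strategies of the proof}
The test is suggested by the exponential change of time used in \cite{GO}. If $m_t=m$ and $\sigma_t=\sigma$ are constant and $\phi=m/\sigma$, then $X_t/(\sigma\sqrt t)$, in the time scale $\log t$, resembles the diffusion with generator $f\mapsto\frac12(f''+gf')$, where $g(z)=\phi^{1-\alpha}z^\alpha-z$. This diffusion stays near $\phi$ and makes excursions to $0$ at a rate of order $\lambda(\phi)$. Counting rare excursions of a stationary diffusion is Motoo's approach \cite{Motoo} to the classical test. We use this picture only to choose test functions. We cut time into blocks on which $m_t$ and $\sigma_t$ are nearly constant, and on each block we apply a modified scale function directly to the walk.

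\textit{Recurrence.} Our test function is convex, so large jumps can only increase its expectation. This is why (H1) is not needed. Near the origin we give it extra curvature, adapting the construction in \cite[Lemma~2.2]{NN}. If the walk avoids $[0,a)$ with probability $p>0$, we show that its first visit falls in a given long block with probability at least a constant times $p$ times the contribution of that block to $\Sigma$, up to a summable error. This is impossible when $\Sigma=\infty$.

\textit{Transience.} As in \cite{NN}, we use a quadratic submartingale and Doob's inequality to move the walk away from $[0,a]$, and L\'evy's theorem to conclude. The main work is to bound the probability of a return. The Taylor errors of the test function need not be summable under (H4), but they are significant only when $X_t/\sqrt t$ is unusually small. A rough exponential estimate shows that this is rare enough.

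\subsection{Notation and blocks}\label{sec:blocks}
The letters $c,C$ denote positive deterministic constants that may change from line to line. They never depend on time, on the block, or on the parameter $\phi$ below. We write $x\asymp y$ if $cy\le x\le Cy$, and $\E[V;A]$ for $\E(V\1_A)$.

For $\phi\ge2$, put
\[
\ell:=\phi^{-\kappa},\qquad g(z):=\phi^{1-\alpha}z^\alpha-z=\ell^{-1}(z/\ell)^\alpha-z,\qquad G(z):=\int_0^zg(w)\,{\rm d}w.
\]
The function $g$ is positive on $(0,\phi)$ and negative on $(\phi,\infty)$. Since $\frac1{1+\alpha}-\frac12=\frac\kappa2$, and $z^2\le(z/\ell)^{1+\alpha}$ on $[0,\phi]$ with equality at $\phi$, we have
\begin{equation}\label{eq:G}
e^{-G(\phi)}=\ell\lambda(\phi),\qquad \frac\kappa2(z/\ell)^{1+\alpha}\le G(z)\le\frac{(z/\ell)^{1+\alpha}}{1+\alpha}\quad\text{for }0\le z\le\phi.
\end{equation}
Since $g(\phi w)=\phi(w^\alpha-w)$, we also have
\begin{equation}\label{eq:g}
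|g(z)|\asymp|z-\phi|\quad\text{for }z\ge\phi/2.
\end{equation}

Suppose that $m_t\to\infty$. For integers $k\ge1$ and $j\ge0$, a nonempty set of the form
\[
I=\{t\ge t_0:\ k\le m_t^2<k+1,\ \ j\le k\sigma_t^2<j+1\}
\]
is called a \emph{block of level $k$}. By monotonicity, the blocks are disjoint finite intervals of integers, and they cover all large times. There are at most $Ck$ blocks of level $k$, and $j\asymp k$ when $k$ is large. On a block we shall use constants $\bar m,\bar\sigma$ with $\bar m^2=k+O(1)$ and $k\bar\sigma^2=j+O(1)$, and we shall put $\phi=\bar m/\bar\sigma$. Both $\phi^2$ and $\phi_t^2$ then equal $k^2/j+O(1)$. Hence, for large $k$,
\begin{equation}\label{eq:freeze}
\phi^2\asymp k\qquad\text{and}\qquad\lambda(\phi)\asymp\lambda(\phi_t)\quad\text{for }t\in I.
\end{equation}

\section{Recurrence}

We begin with a consequence of convexity.

\begin{lemma}\label{lem:convex}
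Let $f$ be continuous and convex on $\R_+$ and of class $C^2$ on $(0,\infty)$. For $z>0$, $y\ge-z$ and $\eps>0$,
\[
f(z+y)-f(z)\ge f'(z)y+\tfrac12(y^2\wedge\eps^2)\inf\{f''(w):w>0,\ |w-z|\le\eps\}.
\]
\end{lemma}

\begin{proof}
We have $f(z+y)-f(z)-f'(z)y=\int_0^{|y|}(|y|-w)f''(z+w\operatorname{sgn}y)\,{\rm d}w$. Restrict the integral to $w\le|y|\wedge\eps$.
\end{proof}

The next lemma bounds the position of the walk without using second moments.

\begin{lemma}\label{lem:tight}
Assume \textup{(H0)} and \eqref{eq:mu-up}. Let $\gamma:=(1-\alpha)/2$, $s\ge t_0$, $M>0$ and $\tau:=\inf\{t\ge s:X_t<a\}$. For every $t\ge s$,
\[
\E\big[(X_t/\sqrt t)^\gamma;\,X_s\le M,\ \tau>t\big]\le M^\gamma+Cm_t^{(2+\kappa)\gamma}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:convex} to $f(x)=-x^\gamma$ with $\eps=1$. On $\{X_n\ge a\}$, with $z=X_n/\sqrt n$, we get
\[
\E(X_{n+1}^\gamma-X_n^\gamma\mid\F_n)\le\gamma X_n^{\gamma-1}b_n(X_n)-cX_n^{\gamma-2}
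=n^{\gamma/2-1}z^{-\gamma}\big(\gamma\rho_n-cz^{-(1+\alpha)}\big).
\]
Since $\rho_n=m_n^{2\gamma}/2$, the right-hand side is positive only if $z\ge cm_n^{-\kappa}$. It is therefore at most $Cm_n^{(2+\kappa)\gamma}n^{\gamma/2-1}$. Integrate over $\{X_s\le M,\tau>n\}$, sum over $s\le n<t$, and use $m_n\le m_t$.
\end{proof}

We now construct the test function.

\begin{lemma}\label{lem:sub}
Assume \textup{(H0)} and \eqref{eq:mu-up}, and let $J\subset(0,\infty)$ be compact. For every sufficiently large $\phi$, with $K:=\phi^{3+\kappa}$, there is a decreasing Lipschitz function $u:\R_+\to\R$ with $u(K)=0$ and $u(0)\le C\ell$ such that the following holds. Let $\bar\sigma\in J$ and $Z_n:=X_n/(\bar\sigma\sqrt n)$. Suppose that $t\ge t_0$ satisfies
\begin{equation}\label{eq:cond}
\log t\ge e^\phi,\qquad \sqrt{1+1/t}\;m_t^{1-\alpha}\le(\bar\sigma\phi)^{1-\alpha},\qquad v_t\ge\bar\sigma^2\ \text{ a.s. on }\{X_t\ge a\}.
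\end{equation}
Then, a.s.\ on $\{X_t\ge a\}$,
\begin{equation}\label{eq:sub}
\E(u(Z_{t+1})\mid\F_t)\ge u(Z_t)+\frac ct\left(\frac{u(Z_t)^+}{K}+\ell\lambda(\phi)\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be a constant, independent of $\phi$, to be chosen in Step 2. Define
\[
\psi(z):=\frac1{1+(z-\phi)^2},\qquad q(z):=\ell^{-1}(z/\ell)^{-|\alpha|},\qquad h(z):=g(z)^++\psi(z)+Aq(z)e^{-z/\ell},
\]
\[
H(z):=\int_0^zh(w)\,{\rm d}w,\qquad u(z):=\int_z^Ke^{-H(w)}\,{\rm d}w.
\]
Thus $u'=-e^{-H}$ and $u''=he^{-H}>0$. We have $H\ge G$ on $[0,\phi]$ and $H\le G(\phi)+C$ everywhere. By \eqref{eq:G},
\begin{equation}\label{eq:H}
e^{-H}\ge c\ell\lambda(\phi),\qquad u(0)\le C\ell+K\ell\lambda(\phi)\le C\ell.
\end{equation}

\emph{Step 1.} Write $g^-=\max\{-g,0\}$. We show that, for all $z>0$,
\begin{equation}\label{eq:slack}
(\psi(z)+g(z)^-)e^{-H(z)}\ge c\big(u(z)^+/K+\ell\lambda(\phi)\big).
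\end{equation}
For $z\ge\phi$ we have $\psi+g^-\ge c$ by \eqref{eq:g}, and $u(z)^+\le Ke^{-H(z)}$. Together with \eqref{eq:H}, this gives \eqref{eq:slack}.

For $z<\phi$, integrating \eqref{eq:g} over $[(z+\phi)/2,\phi]$ gives $H(\phi)-H(z)\ge c(\phi-z)^2$. Hence
\[
c\ell\lambda(\phi)\le e^{-H(\phi)}\le C\psi(z)e^{-H(z)}.
\]
Since $\phi\le2K\psi(z)$, we also get $u(z)\le\phi e^{-H(z)}+Ke^{-H(\phi)}\le CK\psi(z)e^{-H(z)}$. This proves \eqref{eq:slack}.

\emph{Step 2.} We work on $\{X_t\ge a\}$ and write $z=Z_t$. By Step 1, it suffices to prove
\begin{equation}\label{eq:goal}
2(t+1)\,\E(u(Z_{t+1})-u(z)\mid\F_t)\ge c(\psi(z)+g(z)^-)e^{-H(z)}.
\end{equation}
With $d:=X_t(\sqrt{1+1/t}-1)$ we have
\[
Z_{t+1}-z=\frac{\Delta_{t+1}-d}{\bar\sigma\sqrt{t+1}},\qquad \frac{\bar\sigma z}{2\sqrt{t+1}}\le d\le\frac{\bar\sigma z}{2\sqrt t}.
\]
Moreover $\mu_t\le m_t^{1-\alpha}(\bar\sigma z)^\alpha/(2\sqrt t)$, so \eqref{eq:cond} gives $2(t+1)\E(Z_{t+1}-z\mid\F_t)\le g(z)$. Let $r>0$ and $\eps:=r/(\bar\sigma\sqrt{t+1})$. By Lemma~\ref{lem:convex}, the left-hand side of \eqref{eq:goal} is at least $(Q-g(z))e^{-H(z)}$, where
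\[
Q:=\bar\sigma^{-2}\,\E\big((\Delta_{t+1}-d)^2\wedge r^2\mid\F_t\big)\inf_{w>0,\,|w-z|\le\eps}h(w)e^{H(z)-H(w)}.
\]
By Minkowski's inequality,
\begin{equation}\label{eq:mink}
\E\big((\Delta_{t+1}-d)^2\wedge r^2\mid\F_t\big)^{1/2}\ge\E\big(\Delta_{t+1}^2\wedge r^2\mid\F_t\big)^{1/2}-d.
\end{equation}
We distinguish three cases.

If $z>\phi+1$, then $Q-g(z)\ge g(z)^-\ge c(\psi(z)+g(z)^-)$ by \eqref{eq:g}.

If $\ell\le z\le\phi+1$, take $r=r_t$. Then $\eps$ and $d$ are at most $Ce^{-\phi}$, and the right-hand side of \eqref{eq:mink} is at least $\bar\sigma-d$. On $[\ell/2,\phi+2]$, the function $h$ and its Lipschitz constant are bounded by $\phi^C$. Since $\psi(z)\ge1/(1+\phi^2)$, for large $\phi$ we obtain
\[
Q\ge h(z)-\phi^Ce^{-\phi}\ge h(z)-\psi(z)/2.
\]
Thus $Q-g(z)\ge g(z)^-+\psi(z)/2$.

If $z<\ell$, take $r=1$. Then $\eps\le z/a$ because $X_t\ge a$, and $\eps/\ell\le Ce^{-\phi}/\ell\to0$ as $\phi\to\infty$. On $(0,2\ell)$ we have $h\le(A+6)q$. Hence, for fixed $A$ and large $\phi$,
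\[
H(z+\eps)-H(z)\le\frac{A+6}{1-|\alpha|}(\eps/\ell)^{1-|\alpha|}\le\log2.
\]
For $0<w\le z+\eps$ we have $h(w)\ge Ae^{-2}(1+1/a)^{-1}q(z)$. By (H0) and \eqref{eq:mink}, the expectation in $Q$ is at least $B_0/2$. Therefore $Q\ge c'Aq(z)$, where $c'$ depends only on $a$, $B_0$ and $J$. Choose $A=2/c'$. Since $0<g(z)\le q(z)$ and $\psi(z)\le1\le q(z)$, we get $Q-g(z)\ge\psi(z)$. This proves \eqref{eq:goal} in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
If $(\rho_t)$ is bounded, replace it by $(\log\log t)^{(1-\alpha)/4}$ and increase $t_0$. The hypotheses still hold and $\Sigma$ is still infinite. So we may assume that $m_t\to\infty$.

Suppose that the walk is not recurrent. Then there are $s\ge t_0$ and $M>0$ such that, with $\tau:=\inf\{t\ge s:X_t<a\}$,
\[
p:=\P(X_s\le M,\ \tau=\infty)>0.
\]

\emph{Step 1.} We first discard the short blocks. For a set $I$ of times, let $\Lambda(I):=\sum_{t\in I}1/t$. Fix $\delta>0$ such that $\lambda(\phi_t)\le e^{-2\delta k}$ on all blocks of large level $k$. Call a block $I$ of level $k$ \emph{long} if $\Lambda(I)\ge e^{\delta k}$. The other blocks of level $k$ contribute at most $Cke^{-\delta k}$ to $\Sigma$. Hence the long blocks of level at least $k_0$ contribute an infinite amount, for every $k_0$.

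Let $I$ be a long block of sufficiently large level $k$, and write $\Lambda=\Lambda(I)$. Choose $t_1<t_2<t_3$ in $I$ so that the sum of $1/t$ over each of $I\cap[0,t_1)$, $[t_1,t_2)$ and $[t_2,t_3)$ is at least $\Lambda/4$. Then $\log t_1\ge e^{\delta k}/4$, so $t_1>s$ and $\log\log t_1\ge\delta k/2$. Put
\[
\bar m^2:=k+2,\qquad\bar\sigma^2:=(j-2C_0/\delta)/k,\qquad\phi:=\bar m/\bar\sigma.
\]
By \eqref{eq:v-low} and \eqref{eq:freeze}, condition \eqref{eq:cond} holds for $t_1\le t\le t_3$. Let $u$, $K$ and $Z_t$ be as in Lemma~\ref{lem:sub}.

\emph{Step 2.} We prove that
\begin{equation}\label{eq:hit}
\P(t_1<\tau\le t_3)\ge cp\lambda(\phi)\Lambda-e^{-c\Lambda/K}.
\end{equation}
Let $E:=\{X_s\le M,\ \tau>t_1,\ Z_{t_1}\le K\}$. By Lemma~\ref{lem:tight} and Markov's inequality,
\[
\P(X_s\le M,\ \tau>t_1,\ Z_{t_1}>K)\le C(M^\gamma+1)\phi^{-\gamma}.
\]
Thus $\P(E\cap\{\tau=\infty\})\ge p/2$ for large $k$. For $t_1\le t\le t_3$, define
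\[
y_t:=\E[u(Z_t);\,E\cap\{\tau>t\}]-u(0)\P(t<\tau\le t_3).
\]
These expectations are finite, because $u$ is Lipschitz and $b_t$ grows at most linearly on $[a,\infty)$. Using \eqref{eq:sub}, and the bound $u(Z_{t+1})\le u(0)$ on $\{\tau=t+1\}$, we obtain
\[
y_{t+1}-y_t\ge\frac ct\left(\frac{y_t^+}K+p\ell\lambda(\phi)\right)\quad\text{for }t_1\le t<t_3.
\]
Since $u(Z_{t_1})\ge0$ on $E$, summing over $[t_1,t_2)$ gives
\[
y_{t_2}\ge-u(0)\P(t_1<\tau\le t_3)+cp\ell\lambda(\phi)\Lambda.
\]
If $y_{t_2}>0$, iterating over $[t_2,t_3)$ gives $y_{t_3}\ge e^{c\Lambda/K}y_{t_2}$. As $y_{t_3}\le u(0)$, we have in every case $y_{t_2}\le u(0)e^{-c\Lambda/K}$. These two bounds on $y_{t_2}$ and $u(0)\le C\ell$ imply \eqref{eq:hit}.

\emph{Step 3.} Sum \eqref{eq:hit} over the long blocks of large level. The events on the left are disjoint. The terms $e^{-c\Lambda/K}$ are summable, since $\Lambda\ge e^{\delta k}$, $K\le k^C$, and there are at most $Ck$ blocks of level $k$. The terms $\lambda(\phi)\Lambda$ have an infinite sum by Step 1 and \eqref{eq:freeze}. This contradicts $p>0$.
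\end{proof}

\section{Transience}

In this section (H1) always holds, so $\E(\Delta_{t+1}^2\mid\F_t)\le K_0$ for a constant $K_0$. We shall use L\'evy's zero--one law in the following form: if $D\in\F_\infty$, $c>0$, and almost surely $\P(D\mid\F_s)\ge c$ for infinitely many $s$, then $\P(D)=1$.

The first lemma shows that the drift lifts the walk to height of order $m_s\sqrt s$, unless the martingale part has a large fluctuation. It is a variant of the argument for \cite[Lemma~3.2]{NN}.

\begin{lemma}\label{lem:growth}
Assume \textup{(H1)} and \eqref{eq:mu-low}. There is $c_1>0$ such that, for all $s\ge t_0$, $1\le n\le s$ and $x\ge2a$, a.s.\ on $\{X_s\ge x\}$,
\[
\P\Big(\min_{s\le t\le s+n}X_t\ge\frac x2,\ \ X_{s+n}\ge c_1(n/s)^{1/(1-\alpha)}m_s\sqrt{2s}\ \Big|\ \F_s\Big)\ge1-\frac{4K_0n}{x^2}.
\]
\end{lemma}

\begin{proof}
Let $y_t:=X_s+\sum_{i=s}^{t-1}\mu_i$. By Doob's inequality, with conditional probability at least $1-4K_0n/x^2$ we have $|X_t-y_t|\le x/2$ for all $t\in[s,s+n]$. On this event, induction on $t$ shows that $y_t$ is nondecreasing and that $a\le x/2\le y_t/2\le X_t\le3y_t/2$.

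If $y_{s+n}\ge\frac23m_s\sqrt s$, the required bound follows. Otherwise $X_t\le m_t\sqrt t$ throughout, so $\mu_t\ge c\rho_ss^{-(1+\alpha)/2}y_t^\alpha$. Since $0\le\mu_t/y_t\le\sqrt{K_0}/(2a)$,
\[
y_{t+1}^{1-\alpha}=y_t^{1-\alpha}(1+\mu_t/y_t)^{1-\alpha}\ge y_t^{1-\alpha}+c\mu_ty_t^{-\alpha}\ge y_t^{1-\alpha}+\frac cs(m_s\sqrt s)^{1-\alpha}.
\]
Summing over $s\le t<s+n$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:entrance}
Assume \textup{(H1)--(H3)} and \eqref{eq:mu-low}. There is $c_2\in(0,c_1]$ such that almost surely $X_t\ge c_2m_{\lceil t/2\rceil}\sqrt t$ for infinitely many $t$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $N:=\eps\sqrt{2s}$ and $T:=2s\wedge\inf\{t\ge s:X_t>N\}$. We show that, for some $\eps>0$ and all large $s$,
\begin{equation}\label{eq:exit}
\P(T<2s\mid\F_s)\ge1/2\quad\text{a.s. on }\{X_s>a\}.
\end{equation}
We may assume that $a<X_s\le N$. Let $f(x):=((x-a)^+)^2$. By (H1) and (H2), there is $L$ such that, on $\{X_t>a\}$,
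\[
B/2\le L\,\E(|\Delta_{t+1}|\mid\F_t)\le2L\,\E(\Delta_{t+1}^+\mid\F_t),
\]
where the second inequality uses $\mu_t\ge0$. For $x>a$ we have $f(x+y)-f(x)\ge f'(x)y+(y^+)^2$, while $f(x)=0$ for $x\le a$. Hence
\[
\E(f(X_{t+1})-f(X_t)\mid\F_t)\ge c\1_{\{X_t>a\}}.
\]
Let $V$ be the number of $t\in[s,T)$ with $X_t>a$. Then $T-s\le V+\sum_jR_j\1_{\{s<S_j<T\}}$, and at most $V$ of the indicators are nonzero. By (H3) and optional stopping,
\[
\E(T-s\mid\F_s)\le C\,\E(V\mid\F_s)\le C\,\E(f(X_T)\mid\F_s).
\]
On the other hand, for any $L'$,
\[
f(X_T)\le2N^2+2L'^2+2\sum_{t=s}^{T-1}\Delta_{t+1}^2\1_{\{|\Delta_{t+1}|>L'\}}.
\]
By (H1), we can fix $L'$ so large that the last sum contributes at most $\frac12\E(T-s\mid\F_s)$ to the preceding bound. Thus $\E(T-s\mid\F_s)\le C(\eps^2s+1)$, with $C$ independent of $\eps$. Markov's inequality gives \eqref{eq:exit}.

\emph{Step 2.} On each event $\{T=i\}$ with $i<2s$, apply Lemma~\ref{lem:growth} at time $i$, with $x=\eps\sqrt i$ and $n=\lceil\eta i\rceil$. For a small constant $\eta>0$, the probability in that lemma is at least $1/2$. So there is $c_2\in(0,c_1]$ such that, on $\{X_s>a\}$, with conditional probability at least $1/4$ some $t\ge s$ satisfies $X_t\ge c_2m_{\lceil t/2\rceil}\sqrt t$. By (H3), almost surely $X_s>a$ for infinitely many $s$. By L\'evy's law, such a time $t$ exists almost surely after any given time.
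\end{proof}

From now on, write
\[
M_t:=\sqrt{\log\log t},\qquad Z_t:=X_t/\sqrt t,\qquad Y_t:=\Delta_{t+1}/\sqrt t,\qquad\theta_t:=\sqrt{t/(t+1)}.
\]
Thus $Z_{t+1}=\theta_t(Z_t+Y_t)$. Given a starting time $s$, define
\[
\tau:=\inf\{t\ge s:Z_t\le M_t^{-\kappa}\},\qquad\zeta:=\inf\{t>s:Y_{t-1}<-1\},\qquad A_t:=\{t<\tau\wedge\zeta\}.
\]
If $s$ is large, then $X_t\ge a$ on $A_t$ for all $t\ge s$. The next lemma says that, on $A_t$, the value $Z_t$ is rarely much smaller than $M_t$.

\begin{lemma}\label{lem:rough}
Assume \textup{(H1)}, \eqref{eq:mu-low} and $m_t\asymp M_t$. Let $\delta>0$ satisfy $8\delta M_t\le m_t$ for large $t$. For all large $s$ and all $t\ge s$,
\[
\P(A_t\cap\{Z_t\le\delta M_t/2\}\mid\F_s)\le Ce^{-\delta M_t/2}\quad\text{a.s. on }\{Z_s\ge\delta M_s\}.
\]
\end{lemma}

\begin{proof}
For all real $y$ we have $e^{-y}\1_{\{y\ge-1\}}\le1-y+y^2$. On $A_t$, with $z=Z_t$, this gives
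\[
W:=\E(e^{-Z_{t+1}}\1_{\{Y_t\ge-1\}}\mid\F_t)\le e^{-\theta_tz}\big(1-\theta_t\mu_t/\sqrt t+K_0/t\big).
\]
Suppose that $M_t^{-\kappa}<z\le m_t/2$. Since $1-\theta_t\le1/(2t)$,
\[
W\le e^{-z}\exp\left(\frac{z-\theta_tm_t^{1-\alpha}z^\alpha+2K_0}{2t}\right).
\]
In this range, for large $t$,
\[
\theta_tm_t^{1-\alpha}z^\alpha-z\ge cm_t^{1-\alpha}z^\alpha\ge c\min\{M_t^\kappa,M_t\},
\]
where the second inequality follows by checking the two endpoints. Hence $W\le(1-1/t)e^{-z}$ for large $t$. If $z>m_t/2$, we use only $\mu_t\ge0$ and get
\[
W\le(1-1/t)e^{-z}+\frac Ct(1+z)e^{-z/2}\le(1-1/t)e^{-z}+\frac Cte^{-\delta M_t}.
\]
Thus $f_t:=\E(e^{-Z_t}\1_{A_t}\mid\F_s)$ satisfies $f_s\le e^{-\delta M_s}$ and $f_{t+1}\le(1-1/t)f_t+Ct^{-1}e^{-\delta M_t}$. For large $t$ we have $e^{-\delta M_{t+1}}\ge(1-\frac1{2t})e^{-\delta M_t}$. By induction, $f_t\le\max\{1,2C\}e^{-\delta M_t}$, and Markov's inequality finishes the proof.
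\end{proof}

The test function for transience is a scale function, flattened near $\phi$.

\begin{lemma}\label{lem:super}
Fix $0<c_3<C_3$. For every sufficiently large $\phi$, there is a convex nonincreasing function $U\in C^2(\R_+)$, vanishing on $[\phi,\infty)$, such that:
\begin{itemize}
\item[(a)] $U\ge c$ on $[0,C_3\ell]$;
\item[(b)] $U''+gU'\le C\lambda(\phi)$ on $[c_3\ell,\infty)$;
\item[(c)] for each $z\ge0$, the functions $U$, $|U'|$, $U''$ and the Lipschitz constant of $U''$ are bounded on $[z,\infty)$ by $\phi^C\exp(-\frac\kappa2(z/\ell)^{1+\alpha})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde g(z):=g(z\vee c_3\ell)$ and $\tilde G(z):=\int_0^z\tilde g(w)\,{\rm d}w$. Then $|\tilde G-G|\le C$. Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
\[
U(z):=\ell^{-1}\int_z^\infty e^{-\tilde G(w)}\chi(\phi-w)\,{\rm d}w.
\]
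Then $U''(z)=\ell^{-1}e^{-\tilde G(z)}\big(\tilde g(z)\chi(\phi-z)+\chi'(\phi-z)\big)\ge0$.

For (a), integrate over $[C_3\ell,(C_3+1)\ell]$ and use the upper bound in \eqref{eq:G}. For (b), note that $U''+gU'=\ell^{-1}e^{-\tilde G(z)}\chi'(\phi-z)$ when $z\ge c_3\ell$. This vanishes outside $[\phi-1,\phi]$. On that interval $\tilde G\ge G(\phi)-C$ by \eqref{eq:g}, so (b) follows from \eqref{eq:G}. Finally, $\tilde g$ and its Lipschitz constant are at most $\phi^C$ on $[0,\phi]$, so (c) follows from the lower bound in \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tr}]
\emph{Step 1.} We reduce to the case $m_t\asymp M_t$. Since $\Sigma<\infty$, we have $m_t\to\infty$. By monotonicity, $\lambda(\phi_t)\ge ce^{-Cm_n^2}$ for $t\le n$. Hence $e^{-Cm_n^2}\log n$ is bounded, and so $m_n\ge cM_n$. Now replace $m_t$ by $\min\{m_t,C_1M_t\}$ and change $\rho_t$ accordingly. This preserves \eqref{eq:mu-low} and \eqref{eq:v-up}. If $C_1$ is large, every altered term of $\Sigma$ is at most $C/(t\log^2t)$, so $\Sigma$ remains finite.

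By Lemma~\ref{lem:entrance}, we can fix $\delta$ as in Lemma~\ref{lem:rough} such that almost surely $Z_s\ge\delta M_s$ for infinitely many $s$. On $\{\tau=\infty\}$ we have $X_t\to\infty$. By L\'evy's law, it suffices to prove that, for all large $s$,
\begin{equation}\label{eq:stay}
\P(\tau<\infty\mid\F_s)\le1/2\quad\text{a.s. on }\{Z_s\ge\delta M_s\}.
\end{equation}
We work on this event, on which $\tau>s$, and write $\P_s$ and $\E_s$ for conditioning on $\F_s$.

\emph{Step 2.} We bound the quantities that will control the Taylor errors. Let
\[
\omega_t(y):=\min\{y^3\log t,\ y^2,\ y\},\qquad e_t:=\E\,\omega_t(\xi/\sqrt t).
\]
Since $\omega_t$ is nondecreasing on $\R_+$, (H4) gives $\E(\omega_t(|Y_t|)\mid\F_t)\le e_t$. For $y\ge16$ and $T=y^2\log^4y$,
\[
\sum_{t\ge16}\frac{\omega_t(y/\sqrt t)}{\log\log t}\le\sum_{t\le y^2}\frac y{\sqrt t}+\sum_{y^2<t\le T}\frac{y^2}{t\log\log y}+\sum_{t>T}\frac{y^3\log t}{t^{3/2}}\le Cy^2.
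\]
The left-hand side is nondecreasing in $y$, and $\E\xi^2<\infty$. Therefore
\begin{equation}\label{eq:et}
\sum_te_t/M_t^2<\infty.
\end{equation}

\emph{Step 3.} We estimate one step of the walk inside a block $I$ of level $k$ which meets $[s,\infty)$. The level is large when $s$ is large, and $k\asymp\log\log t$ on $I$. Put
\[
\bar m^2:=k-1,\qquad\bar\sigma^2:=(j+C_2)/k,\qquad\phi:=\bar m/\bar\sigma.
\]
Here the constant $C_2$ is chosen so that $\sigma_t^2+C_0/\log\log t\le\bar\sigma^2$ on $I$. We also have $\theta_tm_t\ge\bar m$ and $\phi\asymp M_t$ on $I$. Choose constants $c_3<C_3$, independent of the block, such that $c_3\ell\le\theta_tM_t^{-\kappa}/\bar\sigma$ and $M_t^{-\kappa}/\bar\sigma\le C_3\ell$ on $I$. Let $U$ be given by Lemma~\ref{lem:super}, and put $u(z):=U(z/\bar\sigma)$. Thus $u$ vanishes on $[\bar m,\infty)$.

Let $t\in I$ with $t\ge s$. We work on $A_t$ and write $w:=\theta_tZ_t$, so that $Z_{t+1}=w+\theta_tY_t$. Let $N_t$ be the smallest common bound for $u$, $|u'|$, $u''$ and the Lipschitz constant of $u''$ on $[(w-1)^+,\infty)$. We claim that
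\begin{equation}\label{eq:taylor}
u(Z_{t+1})\1_{\{Y_t\ge-1\}}\le u(w)+u'(w)\theta_tY_t+\tfrac12u''(w)\big(Y_t^2\wedge(\log t)^{-2}\big)+N_t\,\omega_t(|Y_t|).
\end{equation}
For $|Y_t|\le1/\log t$, this is Taylor's formula with a cubic remainder. For $1/\log t<|Y_t|\le1$, it follows from Taylor's formula with a quadratic remainder. For $Y_t>1$, it holds because $u$ is nonincreasing and $|u'(w)|\le N_t$. For $Y_t<-1$, every term on the right is nonnegative.

By convexity and $Z_t-w\le w/(2t)$, we have $u(w)\le u(Z_t)-u'(w)w/(2t)$. If $Z_t\le m_t$, then $v_t\le\bar\sigma^2$ and
\[
\theta_t\E(Y_t\mid\F_t)\ge\frac{(\theta_tm_t)^{1-\alpha}w^\alpha}{2t}\ge\frac{\bar m^{1-\alpha}w^\alpha}{2t}.
\]
If $Z_t>m_t$, then $w\ge\bar m$ and $u'(w)=u''(w)=0$. In both cases, \eqref{eq:taylor} gives
\begin{align}
\E(u(Z_{t+1})\1_{\{Y_t\ge-1\}}\mid\F_t)&\le u(Z_t)+\frac{\bar\sigma^2u''(w)+(\bar m^{1-\alpha}w^\alpha-w)u'(w)}{2t}+N_te_t\notag\\
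&\le u(Z_t)+\frac{C\lambda(\phi_t)}t+N_te_t.\label{eq:onestep}
\end{align}
Indeed, the numerator equals $(U''+gU')(w/\bar\sigma)$, so Lemma~\ref{lem:super}(b) and \eqref{eq:freeze} apply.

By Lemma~\ref{lem:super}(c), we always have $N_t\le M_t^C$, and $N_t\le M_t^Ce^{-cM_t^2}$ when $Z_t>\delta M_t/2$. Lemma~\ref{lem:rough} therefore yields
\begin{equation}\label{eq:N}
\E_s[u(Z_t);A_t]\le\E_s[N_t;A_t]\le Ce^{-\delta M_t/4}.
\end{equation}

\emph{Step 4.} We now prove \eqref{eq:stay}. The event $A_t\cap\{Y_t\ge-1\}$ is the disjoint union of $A_{t+1}$ and $\{\tau=t+1<\zeta\}$. On the latter event, $u(Z_{t+1})\ge c$ by Lemma~\ref{lem:super}(a). By \eqref{eq:onestep} and \eqref{eq:N},
\[
c\,\P_s(\tau=t+1<\zeta)\le\E_s[u(Z_t);A_t]-\E_s[u(Z_{t+1});A_{t+1}]+C\left(\frac{\lambda(\phi_t)}t+\frac{e_t}{M_t^2}\right).
\]
Sum over $t\in I\cap[s,\infty)$. The expectations telescope, and by \eqref{eq:N} they contribute at most $Ce^{-c\sqrt k}$. Then sum over the blocks, and bound $\P_s(\zeta<\infty)$ by (H4). We obtain
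\[
\P_s(\tau<\infty)\le\sum_{t\ge s}\P(\xi^2>t)+C\sum_{k\ge\lfloor m_s^2\rfloor}ke^{-c\sqrt k}+C\sum_{t\ge s}\left(\frac{\lambda(\phi_t)}t+\frac{e_t}{M_t^2}\right).
\]
By $\E\xi^2<\infty$, $\Sigma<\infty$ and \eqref{eq:et}, each sum is the tail of a convergent series. This proves \eqref{eq:stay} for large $s$, and hence the theorem.
\end{proof}

\section{Uniformly integrable squared increments}

We first describe the chains that show optimality. Let $\rho_t=t^{o(1)}$, and choose $t_0$ such that $b_t(x)\le1/2$ whenever $t\ge t_0$ and $1\le x\le t$. Let $\eps_t\in[0,1/4]$ be nonincreasing with limit $0$. The chain starts at $0$ and always moves from $0$ to $1$. Before time $t_0$, it makes simple symmetric steps from every $x\ge1$. At a time $t\ge t_0$, its increment from $x\ge1$ is
\begin{equation}\label{eq:chain}
\begin{cases}
\pm1&\text{with probability }\frac12\big(1-\eps_t\pm(b_t(x)+\eps_t/x)\big),\\
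-x&\text{with probability }\eps_t/x^2,\\
0&\text{with probability }\eps_t(1-1/x^2),
\end{cases}
\end{equation}
where the probabilities of equal increments are added. The chain is well defined because $X_t\le t$. It has $\E(\Delta_{t+1}^2\mid\F_t)=1$, and $\mu_t=b_t(X_t)$ on $\{X_t\ge1\}$ for $t\ge t_0$. Conditions (H2) and (H3) hold with $a=1/2$. So does (H1), since for integers $L\ge t_0$,
\[
\E(\Delta_{t+1}^2\1_{\{|\Delta_{t+1}|>L\}}\mid\F_t)=\eps_t\1_{\{X_t>L\}}\le\eps_L.
\]

\begin{proof}[Proof of Theorem~\ref{thm:ui}]
(i) By (H1) and (H2), for each $\eps\in(0,B)$ we have $v_t\ge B-\eps$ on $\{X_t\ge a\}$ for large $t$. Take $\sigma_t^2=B-\eps$. If $\eps$ is small, then $\kappa\phi_t^2/2\le\log\log t$ for large $t$. Hence $\Sigma=\infty$, and Theorem~\ref{thm:rec} applies.

For optimality, take \eqref{eq:chain} with $\eps_t=0$ and $\rho_t=\rho(\log\log t)^{(1-\alpha)/2}$, where $\rho>\rho_*(1)$. This chain has bounded increments and is transient by Theorem~\ref{thm:tr}. Multiplying $X_t$ and $a$ by $\sqrt B$ multiplies $\rho_t$ by $B^{(1-\alpha)/2}$, which gives the claim for every $B$.

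(ii) The hypothesis implies that $\sum_{i\ge0}m_{\lceil2^{i-1}s\rceil}^{-2}\to0$ as $s\to\infty$. Let $s$ be large and suppose that $X_s\ge x:=c_2m_{\lceil s/2\rceil}\sqrt s$. Apply Lemma~\ref{lem:growth} with $n=s$. With conditional probability at least $1-Cm_{\lceil s/2\rceil}^{-2}$, we have $X_t\ge x/2$ on $[s,2s]$ and $X_{2s}\ge c_2m_s\sqrt{2s}$. The last inequality allows us to repeat the argument at times $2s,4s,\dots$. Consequently,
\[
\P(X_t\to\infty\mid\F_s)\ge1-C\sum_{i\ge0}m_{\lceil2^{i-1}s\rceil}^{-2}\ge\frac12\quad\text{a.s. on }\{X_s\ge x\}.
\]
Lemma~\ref{lem:entrance} and L\'evy's law give transience.

(iii) Take \eqref{eq:chain} with $\eps_t$ decreasing so slowly that $\sum_t\eps_t/(tm_t^2)=\infty$. For $t\ge t_0$, Young's inequality gives
\[
\E(X_{t+1}^2-X_t^2\mid\F_t)=1+m_t^{1-\alpha}(X_t/\sqrt t)^{1+\alpha}\le\frac{X_t^2}{2t}+Cm_t^2.
\]
By induction, $\E X_t^2\le Ctm_t^2$. Fix $s\ge t_0$, and let $\tau:=\inf\{t\ge s:X_t=0\}$ and $p:=\P(\tau=\infty)$. By the Cauchy--Schwarz inequality, for $t\ge s$,
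\[
\P(\tau=t+1)\ge\eps_t\,\E[X_t^{-2};\tau>t]\ge\frac{\eps_t\,\P(\tau>t)^2}{\E X_t^2}\ge\frac{cp^2\eps_t}{tm_t^2}.
\]
Summing over $t$ forces $p=0$. Since $s$ is arbitrary, the chain is recurrent.
\end{proof}

\end{document}
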